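\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{enumitem}
\usepackage{hyperref}

\title{Contractible compacta: group actions without fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 54H15, 54H25; Secondary 55M35, 55P10, 57S10}

\numberwithin{equation}{section}

\newcommand{\IC}{\mathbb{C}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
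\newtheorem{theoremi}{Theorem}
\renewcommand{\thetheoremi}{\Alph{theoremi}}
\newtheorem{cori}[theoremi]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{nota}[theorem]{Notation}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\begin{document}

\begin{abstract}
Suppose that a compact group acts on a compact space which has an equivariant, null-homotopic self-map.
We prove that the group then acts on a compact contractible space with no larger isotropy groups.
Consequently, whenever $n$ is not a prime power, there is a homeomorphism of period $n$ without fixed points on a contractible compactum of dimension at most nine.
More generally, a compact Lie group has a fixed point in every action on a contractible compactum if and only if it is $p$-toral.
We also show that a compact group acts freely on a compact contractible space precisely when it violates the Borsuk--Ulam conjecture of Baum, D\k{a}browski and Hajac.
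In particular, the $p$-adic integers have such an action.
The proof uses a join argument that resembles one from the theory of Rokhlin dimension.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

\noindent
One of the oldest questions about transformation groups is whether a compact group acting on a contractible space has to fix a point.
Smith theory gives a positive answer for finite $p$-groups acting on compact or finite-dimensional spaces; see \cite[Chapter III]{Bredon}.
For other groups, the answer depends on which spaces are allowed.
If $n$ is not a prime power, then Conner--Floyd \cite{ConnerFloyd} found an action of $\IZ/n$ on $S^3$ that has no fixed points and admits an equivariant self-map of degree zero.
The infinite mapping telescope of this map is a contractible complex without fixed points, and Kister \cite{Kister} went on to obtain such actions on Euclidean spaces.
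None of these spaces is compact.
For finite contractible complexes and discs, the first example without fixed points is due to Floyd--Richardson \cite{FloydRichardson}, and Oliver \cite{Oliver75, Oliver76} determined all the groups that occur.
Cyclic groups are not among them, because of the Lefschetz fixed point theorem.

Neither line of work decides what happens for compact contractible spaces in general.
The inverse limit of the Conner--Floyd map is compact and has trivial \v{C}ech cohomology, but there is no reason for it to be contractible.
Kinoshita \cite{Kinoshita} and Knill \cite{Knill} constructed contractible compacta without the fixed point property, but their maps drift along a spiral and are not periodic.
This leaves the following problem: \emph{must a periodic homeomorphism of a contractible compactum have a fixed point?}
We know of no earlier answer, either for periodic maps or for isometries.

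There is a companion problem for free actions.
Baum--D\k{a}browski--Hajac \cite[Conjecture 2.2]{BDH} conjectured that a free action of a non-trivial compact group $G$ on a compact space $X$ never admits an equivariant map $X*G\to X$.
One consequence would be that $X$ is never contractible; this aspect is discussed by D\k{a}browski--Hajac--Neshveyev \cite{DHN}.
The conjecture was recently disproved by Chirvasitu--D\k{a}browski \cite{CD}, who constructed null-homotopic equivariant shifts on products of three-spheres.
Their spaces are not contractible, so the weaker question remains: \emph{can a non-trivial compact group act freely on a compact contractible space?}

We settle both problems by one construction, which turns a null-homotopic self-map into a contraction of a different compact space; see Theorem~\ref{thm:main}:

\begin{theoremi}\label{thm:A}
Let a compact group $G$ act on a non-empty compact Hausdorff space $X$, and suppose that some equivariant map $X\to X$ is null-homotopic.
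Then $G$ acts on a contractible compact Hausdorff space $Y$ such that every isotropy group of $Y$ is contained in an isotropy group of $X$.
If $X$ is metrizable, then so is $Y$, and $\dim Y\leq 2\dim X+3$.
\end{theoremi}

Neither the null-homotopy nor the contraction is meant to be equivariant.
The hypothesis is also necessary, since one may take the identity map of a contractible space.
For free actions we obtain the following; see Corollary~\ref{cor:BDH} and Theorem~\ref{thm:free}:

\begin{cori}\label{cor:B}
A non-trivial compact group acts freely on a contractible compact Hausdorff space if and only if the Baum--D\k{a}browski--Hajac conjecture fails for it.
Every metrizable profinite group of finite cohomological dimension, such as the group $\IZ_p$ of $p$-adic integers, acts freely on a contractible compactum.
\end{cori}

Our main application shows that Smith theory is the only source of fixed points for Lie group actions on contractible compacta.
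Recall that a compact Lie group is \emph{$p$-toral} if its identity component is a torus and its group of components is a $p$-group.
See Theorems~\ref{thm:finite} and \ref{thm:Lie}:

\begin{theoremi}\label{thm:C}
A compact Lie group acts without fixed points on some contractible compactum if and only if it is not $p$-toral for any prime $p$.
The compactum can then be chosen finite-dimensional.
If $n$ is not a prime power, there is a homeomorphism of period $n$ without fixed points on a contractible compactum of dimension at most $9$.
\end{theoremi}

Let us describe the proof of Theorem~\ref{thm:A}.
Call a $G$-space a \emph{model} for a space $Z$ if it has the permitted isotropy groups and maps to $Z$ by an invariant homotopy equivalence.
We are looking for a compact model of a contractible space.
A variant of Mather's trick \cite{Mather} provides a compact model for every mapping torus.
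We then observe that a contractible compactum can be glued together from three mapping tori.
It consists of two copies of the cone over a spiral that appears in \cite{Knill}.
The use of wild compacta to get around a finiteness obstruction goes back to Ferry \cite{Ferry}, who proved that every finitely dominated space has the homotopy type of a compactum.

The difficulty is that the gluing maps collapse or reverse the circle direction of the mapping tori, and there is no apparent way to lift them to the models.
Here we use a join argument that resembles one in Szab\'o's work \cite{Szabo} on Rokhlin dimension with commuting towers, which builds on \cite{HWZ, HSWW}.
In that paper, several commuting towers are assembled into a join.
The join inherits tensorial absorption from its ends because its middle part is a product, and a product absorbs as soon as one factor does.
Our argument concerns homotopy equivalence in place of absorption.
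It shows that a model remains a model after a fibrewise join with any other space that has the permitted isotropy groups.
The enlarged model receives the missing equivariant maps tautologically.
No operator algebras are needed for this.

The self-maps to which we apply Theorem~\ref{thm:A} come from known arguments, due to Conner--Floyd \cite{ConnerFloyd} for finite groups and to Chirvasitu--D\k{a}browski \cite{CD} and Vaidyanathan \cite{Vaidyanathan} for profinite groups.
We include proofs in the form that we need.
To our recollection, free actions of $\IZ_p$ on compacta of trivial shape were also considered by Edwards in unpublished work, which we do not use.


\section{Preliminaries}

\begin{nota}
The following conventions are in force throughout.
\begin{itemize}[leftmargin=*]
\item $G$ is a compact Hausdorff group, and $I=[0,1]$.
\item A \emph{space} is a non-empty compact Hausdorff space, and a \emph{compactum} is a metrizable space in this sense. Maps and actions are continuous.
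\item A \emph{$G$-map} is an equivariant map. An \emph{invariant} map is a $G$-map into a space with the trivial action.
\item Homotopies, homotopy equivalences and contractions are never required to be equivariant.
\item Cohomology of spaces is \v{C}ech cohomology, and $\dim$ is covering dimension.
\item The number $1$ counts as a prime power.
\end{itemize}
\end{nota}

\begin{defi}
A \emph{family} is a non-empty set $\CF$ of closed subgroups of $G$ that is stable under passing to closed subgroups.
An \emph{$\CF$-space} is a $G$-space all of whose isotropy groups belong to $\CF$.
\end{defi}

The two main examples are the family consisting of the trivial subgroup and the family of all proper closed subgroups.
They describe free actions and actions without fixed points, respectively.
Note that the product of an $\CF$-space with an arbitrary $G$-space is an $\CF$-space.

\begin{defi}\leavevmode
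\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item The \emph{double mapping cylinder} $M(u,v)$ of two maps $u\colon P\to Q$ and $v\colon P\to R$ is the quotient of $Q\sqcup(P\times I)\sqcup R$ by the relations $(p,0)\sim u(p)$ and $(p,1)\sim v(p)$.
\item The \emph{join} $Q*R$ is the double mapping cylinder of the two projections defined on $Q\times R$.
\item The \emph{mapping torus} $T(\phi)$ of a map $\phi\colon W\to W$ is the quotient of $W\times I$ by the relation $(w,1)\sim(\phi(w),0)$. We write $[w,t]$ for the class of $(w,t)$.
\end{enumerate}
\end{defi}

\begin{rem}\label{rem:pieces}
These quotients are taken by closed equivalence relations.
They are therefore compact Hausdorff, and they are metrizable if the ingredients are.
The space $M(u,v)$ is partitioned into subspaces homeomorphic to $Q$, $P\times(0,1)$ and $R$.
The space $T(\phi)$ is partitioned into subspaces homeomorphic to $W$ and $W\times(0,1)$.
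If the ingredients are $\CF$-spaces and $G$-maps, it follows that $M(u,v)$ and $T(\phi)$ are $\CF$-spaces.
In the metrizable case, the countable closed sum theorem shows that the dimension is the largest dimension of a piece.
We will combine this with the inequality $\dim(Q\times R)\leq\dim Q+\dim R$; see \cite[Section 1.5]{Engelking} for both facts.
\end{rem}

The following gluing theorem holds for arbitrary topological spaces.
This matters here, since our spaces will not have the homotopy type of CW-complexes.

\begin{theorem}[see {\cite[Section 4.2]{tomDieck}}]\label{thm:gluing}
Consider maps $Q\xleftarrow{u}P\xrightarrow{v}R$ and $Q'\xleftarrow{u'}P'\xrightarrow{v'}R'$.
Let $\pi_P\colon P'\to P$, $\pi_Q\colon Q'\to Q$ and $\pi_R\colon R'\to R$ be homotopy equivalences with $\pi_Qu'=u\pi_P$ and $\pi_Rv'=v\pi_P$.
Then the induced map $M(u',v')\to M(u,v)$ is a homotopy equivalence.
\end{theorem}

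\begin{cor}\label{cor:gluing}
If $u$ is a homotopy equivalence, then so is the inclusion $R\subset M(u,v)$.
\end{cor}
\begin{proof}
By Theorem~\ref{thm:gluing}, the maps $\id_P$, $u$ and $\id_R$ induce a homotopy equivalence $M(\id_P,v)\to M(u,v)$.
It is the identity on $R$, and $M(\id_P,v)$ deformation retracts onto $R$.
\end{proof}

\begin{theorem}[Smith; see {\cite[Section III.7]{Bredon}}]\label{thm:Smith}
If a finite $p$-group acts on a space with the mod $p$ cohomology of a point, then the fixed point set also has the mod $p$ cohomology of a point.
In particular, it is non-empty.
\end{theorem}

We also record a well-known reformulation of the hypothesis in Theorem~\ref{thm:A}.

\begin{prop}\label{prop:join-map}
A $G$-map $f\colon X\to X$ is null-homotopic if and only if it extends to a $G$-map $X*G\to X$.
\end{prop}
\begin{proof}
The inclusion $X\subset X*G$ is null-homotopic, which gives one implication.
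If $(h_t)_{t\in I}$ is a homotopy from $h_0=f$ to a constant map, then $(x,g,t)\mapsto g\cdot h_t(g^{-1}x)$ defines an equivariant extension.
\end{proof}


\section{Mapping tori and spirals}

No group acts in this section.
The first lemma is a version of Mather's trick \cite{Mather}.
We give a direct proof, because we need to know that a specific map is a homotopy equivalence.

\begin{lemma}\label{lem:torus}
Let $\phi\colon W\to W$ be any map, and let $f\colon X\to X$ be null-homotopic.
Then the projection
\[
\pi\colon T(\phi\times f)\to T(\phi),\qquad [w,x,t]\mapsto[w,t],
\]
is a homotopy equivalence.
\end{lemma}
\begin{proof}
We first note that the map $\theta\colon T(\phi)\to T(\phi)$ given by $\theta[w,t]=[\phi^2(w),t]$ is homotopic to the identity.
Indeed, for $n\in\IN$ and $t\in[n,n+1]$ put $[w,t]:=[\phi^n(w),t-n]$.
Then $[w,t]\mapsto[w,t+2s]$, for $s\in I$, is such a homotopy.
In the same way, the map $\Theta[w,x,t]=[\phi^2(w),f^2(x),t]$ is homotopic to the identity of $T(\phi\times f)$.

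Choose a homotopy $(h_s)_{s\in I}$ from $h_0=f$ to a constant map $h_1$ with value $x_0$.
Set $\lambda(t)=\min\{1,2t\}$ and define
\[
\sigma\colon T(\phi)\to T(\phi\times f),\qquad \sigma[w,t]=\big[w,\,h_{\lambda(t)}(x_0),\,t\big].
\]
This is well-defined, since
\[
\sigma[w,1]=[w,x_0,1]=[\phi(w),f(x_0),0]=\sigma[\phi(w),0].
\]
Clearly $\pi\sigma=\id$.
For $s\in I$, consider
\[
K_s[w,x,t]=\big[\phi^2(w),\ (h_{s\lambda(t)}\circ h_{s\lambda(1-t)})(x),\ t\big].
\]
This formula respects the identification in $T(\phi\times f)$, because
\begin{align*}
K_s[w,x,1]&=\big[\phi^2(w),\,(h_s\circ f)(x),\,1\big]\\
&=\big[\phi^3(w),\,(f\circ h_s\circ f)(x),\,0\big]=K_s[\phi(w),f(x),0].
\end{align*}
So it defines a homotopy, and $K_0=\Theta$.
If $t\leq 1/2$, then $\lambda(1-t)=1$, and if $t\geq 1/2$, then $\lambda(t)=1$.
In either case, $h_{\lambda(t)}\circ h_{\lambda(1-t)}$ is constant with value $h_{\lambda(t)}(x_0)$.
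Hence $K_1=\sigma\theta\pi$, and we conclude that $\id\simeq\Theta\simeq\sigma\theta\pi\simeq\sigma\pi$.
\end{proof}

The mapping torus of a self-map of a finite polyhedron has Euler characteristic zero.
No contractible space can be glued from finitely many of these by forming double mapping cylinders.
We will now see that this changes once infinite zero-dimensional fibres are allowed.

\begin{nota}\label{nota:spirals}
Consider the compacta $\overline{\IZ}=\IZ\cup\{-\infty,+\infty\}$ and $\overline{\IN}=\{0,1,2,\dots,+\infty\}$ with the order topology.
Let $\tau(n)=n+1$, with $\pm\infty$ fixed, and set
\[
L=T(\tau\colon\overline{\IZ}\to\overline{\IZ}),\qquad S=T(\tau\colon\overline{\IN}\to\overline{\IN}).
\]
For finite $n$, we identify $[n,t]$ with the real number $n+t$.
Thus $L$ is a line whose two ends spiral onto two disjoint circles.
Its closed subspace $S$ consists of the ray $[0,\infty)$ and one of the circles.
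Both spaces are one-dimensional compacta.
We write $o=[0,0]$ for the initial point of the ray, and note that the interval $[0,1)$ is open in $S$.

The formula $\rho[n,t]=[-n-1,1-t]$ defines an involution of $L$, which acts on the line by $y\mapsto-y$ and exchanges the two circles.
We have
\[
L=S\cup\rho(S),\qquad S\cap\rho(S)=\{o\}.
\]
Let $a\colon L\to S$ be the map that is the identity on $S$ and sends $\rho(S)$ to $o$.
Finally, put $b=a\circ\rho$ and
\[
B=M(a,b).
\]
\end{nota}

\begin{lemma}\label{lem:B}
The compactum $B$ is contractible.
\end{lemma}
\begin{proof}
As $a$ and $b$ are surjective, $B$ is the quotient of $L\times I$ in which $\rho(S)\times\{0\}$ is collapsed to one point and $S\times\{1\}$ is collapsed to another.
Let $B_+$ and $B_-$ be the images of $S\times I$ and $\rho(S)\times I$.
These closed sets cover $B$, and their intersection is the arc $J$ given by $\{o\}\times I$.
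The involution $(y,t)\mapsto(\rho(y),1-t)$ exchanges them and preserves $J$.
It is therefore enough to show that $B_+$ strongly deformation retracts onto $J$.

The space $B_+$ is obtained from $S\times I$ by collapsing $S\times\{1\}$.
For $y\in[0,1]\subset S$ and $s\in I$, set
\[
d(y)=\min\{1,2y\},\qquad k_s(y)=(1-s)y+s\max\{0,2y-1\}.
\]
For all other $y\in S$, set $d(y)=1$ and $k_s(y)=y$.
These maps are continuous, because $[0,1)$ is open in $S$ and the two definitions agree at $y=1$.
Consider the homotopy
\[
H_s\colon S\times I\to S\times I,\qquad H_s(y,t)=\big(k_s(y),\ t+s\,d(y)(1-t)\big).
\]
It starts at the identity, fixes $\{o\}\times I$ pointwise, and maps $S\times\{1\}$ into itself.
So it descends to a homotopy of $B_+$ that fixes $J$ pointwise.
If $d(y)=1$, then $H_1(y,t)\in S\times\{1\}$.
Otherwise $y\in[0,1/2)$, and then $k_1(y)=o$.
Hence $H_1$ maps $B_+$ into $J$.
\end{proof}


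\section{Models and their joins}

Throughout this section, we fix a family $\CF$ of subgroups of $G$.

\begin{defi}
A \emph{model} for a space $Z$ is a pair $(\hat Z,\pi)$, where $\hat Z$ is an $\CF$-space and $\pi\colon\hat Z\to Z$ is an invariant homotopy equivalence.
\end{defi}

\begin{prop}\label{prop:torus-model}
Let $X$ be an $\CF$-space with a null-homotopic $G$-map $f\colon X\to X$.
Then for every map $\phi\colon W\to W$, the space $T(\phi\times f)$ with its projection is a model for $T(\phi)$.
\end{prop}
\begin{proof}
Let $G$ act trivially on $W$.
Then $\phi\times f$ is an equivariant self-map of the $\CF$-space $W\times X$.
Now apply Remark~\ref{rem:pieces} and Lemma~\ref{lem:torus}.
\end{proof}

A map between two spaces need not lift to a $G$-map between given models.
We remedy this by changing the model of the target.

\begin{nota}
Let $(\hat Z,\pi)$ be a model for $Z$, and let $P$ be a $G$-space.
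We write $P*_\pi\hat Z$ for the double mapping cylinder of the $G$-maps
\[
P\times Z\ \xleftarrow{\ \id\times\pi\ }\ P\times\hat Z\ \xrightarrow{\ \pr_2\ }\ \hat Z .
\]
It has an invariant map $\pi'\colon P*_\pi\hat Z\to Z$, given on the three pieces by
\[
(p,z)\mapsto z,\qquad (p,\hat z,t)\mapsto\pi(\hat z),\qquad \hat z\mapsto\pi(\hat z).
\]
If $z\in\pi(\hat Z)$, then the fibre of $\pi'$ over $z$ is the ordinary join $P*\pi^{-1}(z)$.
\end{nota}

The next lemma is our counterpart of the fact that absorption passes to joins; compare \cite[Remark 3.6, Lemma 3.7 and the proof of Theorem 4.4]{Szabo}.
As in that argument, one good factor in the middle piece suffices.
Nothing is assumed about the homotopy type of $P$.

\begin{lemma}\label{lem:join}
Let $(\hat Z,\pi)$ be a model for $Z$, and let $P$ be an $\CF$-space.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item The pair $(P*_\pi\hat Z,\pi')$ is a model for $Z$.
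\item For every invariant map $c\colon P\to Z$, there is a $G$-map $\hat c\colon P\to P*_\pi\hat Z$ with $\pi'\hat c=c$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i): Each of $P\times Z$, $P\times\hat Z$ and $\hat Z$ is an $\CF$-space, and hence so is $P*_\pi\hat Z$.
The map $\id\times\pi$ is a homotopy equivalence.
By Corollary~\ref{cor:gluing}, so is the inclusion $\hat Z\subset P*_\pi\hat Z$.
The restriction of $\pi'$ to $\hat Z$ is the homotopy equivalence $\pi$, and therefore $\pi'$ is a homotopy equivalence.

(ii): Put $\hat c(p)=(p,c(p))\in P\times Z$.
\end{proof}

\begin{prop}\label{prop:cylinder-model}
Let $u\colon P\to Q$ and $v\colon P\to R$ be arbitrary maps.
If $P$, $Q$ and $R$ have models, then so does $M(u,v)$.
\end{prop}
\begin{proof}
Choose models $(\hat P,\pi_P)$, $(\hat Q,\pi_Q)$ and $(\hat R,\pi_R)$.
Apply Lemma~\ref{lem:join} to the invariant maps $u\pi_P$ and $v\pi_P$.
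We obtain $G$-maps
\[
\hat P*_{\pi_Q}\hat Q\ \xleftarrow{\ \hat u\ }\ \hat P\ \xrightarrow{\ \hat v\ }\ \hat P*_{\pi_R}\hat R
\]
into models for $Q$ and $R$, which satisfy $\pi_Q'\hat u=u\pi_P$ and $\pi_R'\hat v=v\pi_P$.
Then $M(\hat u,\hat v)$ is an $\CF$-space.
The maps $\pi_P$, $\pi_Q'$ and $\pi_R'$ induce an invariant map $M(\hat u,\hat v)\to M(u,v)$, which is a homotopy equivalence by Theorem~\ref{thm:gluing}.
\end{proof}


\section{Contractible compacta with restricted isotropy}

We can now prove the main result.
Theorem~\ref{thm:A} is the case where $\CF$ consists of all closed subgroups of $G$ that fix a point of $X$.

\begin{theorem}\label{thm:main}
Let $\CF$ be a family of subgroups of $G$.
Let $X$ be an $\CF$-space with a null-homotopic $G$-map $f\colon X\to X$.
Then there is a contractible $\CF$-space $Y$ that contains $X$ as an invariant subspace.
If $X$ is metrizable, then so is $Y$, and $\dim Y\leq 2\dim X+3$.
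\end{theorem}
\begin{proof}
We use Notation~\ref{nota:spirals}.
By Proposition~\ref{prop:torus-model}, the spaces
\[
\hat L=T\big(\tau\times f\colon\overline{\IZ}\times X\to\overline{\IZ}\times X\big),\qquad
\hat S=T\big(\tau\times f\colon\overline{\IN}\times X\to\overline{\IN}\times X\big)
\]
are models for $L$ and $S$.
Proposition~\ref{prop:cylinder-model} then gives a model $Y$ for $B=M(a,b)$.
It is homotopy equivalent to $B$, and hence contractible by Lemma~\ref{lem:B}.

By construction, $Y$ is partitioned into one copy of $\hat L\times(0,1)$ and two copies of each of the spaces
\[
\hat L\times S,\qquad \hat L\times\hat S\times(0,1),\qquad \hat S.
\]
The map $x\mapsto[0,x,0]$ embeds $X$ equivariantly into $\hat S$, and thus into $Y$.
If $X$ is metrizable, then so is $Y$ by Remark~\ref{rem:pieces}.
In this case $\hat L$ and $\hat S$ have dimension at most $\dim X+1$, while $\dim S=1$.
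So every piece of $Y$ has dimension at most $2\dim X+3$.
\end{proof}

Recall that a compactum has \emph{trivial shape} if every map from it to a metrizable absolute neighbourhood retract is null-homotopic.
This is much weaker than contractibility.
Nevertheless, the two notions impose the same restrictions on isotropy groups.

\begin{theorem}\label{thm:equivalences}
For a family $\CF$ of subgroups of $G$, the following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item there is a contractible $\CF$-compactum;
\item there is an $\CF$-compactum of trivial shape;
\item there is an $\CF$-compactum with an equivariant, null-homotopic self-map;
\item there is an $\CF$-compactum $X$ with a $G$-map $X*G\to X$.
\end{enumerate}
Conditions \textup{(i)}, \textup{(iii)} and \textup{(iv)} remain equivalent if metrizability is dropped from all three.
\end{theorem}
\begin{proof}
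The implications (i)$\Rightarrow$(ii) and (i)$\Rightarrow$(iii) are trivial.
Theorem~\ref{thm:main} gives (iii)$\Rightarrow$(i), and Proposition~\ref{prop:join-map} gives (iii)$\Leftrightarrow$(iv).
Both results apply with or without metrizability.

(ii)$\Rightarrow$(iii): Let $Z$ be an $\CF$-compactum of trivial shape.
Embed it equivariantly into the space $Q$ of its probability measures.
This is a metrizable compact convex set, and hence an absolute retract.
Choose a $G$-invariant metric on $Q$, and let $N_\eps$ be the closed $\eps$-neighbourhood of $Z$.

Fix $\eps>0$.
The interior $U$ of $N_\eps$ is an absolute neighbourhood retract, so there is a homotopy $Z\times I\to U$ from the inclusion to a constant map.
Extend it over $N_{\eps/2}\times\{0,1\}$ by the inclusion and the same constant.
The resulting map extends to a neighbourhood of its domain in $N_{\eps/2}\times I$, and this neighbourhood contains $N_\delta\times I$ for some $\delta>0$.
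Thus the inclusion $N_\delta\subset N_\eps$ is null-homotopic.

We can therefore choose a decreasing sequence $\eps_k\to0$ such that all inclusions $N_{\eps_{k+1}}\subset N_{\eps_k}$ are null-homotopic.
On $X=\prod_kN_{\eps_k}$, the shift $(x_k)_k\mapsto(x_{k+1})_k$ is equivariant and null-homotopic.
Given $x=(x_k)_k\in X$, let $z\in Z$ be a cluster point of the sequence $(x_k)_k$.
Every element of $G$ that fixes $x$ also fixes $z$.
So $X$ is an $\CF$-compactum.
\end{proof}


\section{Some applications}

We begin with free actions.
For the family consisting of the trivial subgroup, Theorem~\ref{thm:equivalences} and Proposition~\ref{prop:join-map} give the following.

\begin{cor}\label{cor:BDH}
For a compact group $G$, the following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item there is a free $G$-space $X$ with a $G$-map $X*G\to X$;
\item there is a contractible free $G$-space;
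\item there is a free $G$-space $Y$ with an equivariant retraction $Y*G\to Y$.
\end{enumerate}
\end{cor}

In particular, the counterexamples of \cite{CD} yield free actions on contractible spaces.
To cover non-abelian groups as well, we use the observation that obstruction classes on joins of finite quotients die under inflation.
This is the mechanism in \cite{Vaidyanathan}, where it is used to bound Rokhlin dimension with commuting towers.
Recall that a profinite group of cohomological dimension at most $d$ satisfies $H^{d+2}(G,A)=0$ for every discrete $G$-module $A$; see \cite[Section I.3.2]{SerreGC}.

\begin{lemma}\label{lem:profinite}
Let $G$ be a profinite group of cohomological dimension at most $d$, where $d\geq1$.
For an open normal subgroup $U$, let $K_U$ be the join of $d+2$ copies of $G/U$.
Then for every $U$ there are an open normal subgroup $V\subseteq U$ and a null-homotopic $G$-map $K_V\to K_U$.
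\end{lemma}
\begin{proof}
Each $K_V$ is a $d$-connected simplicial complex of dimension $d+1$ on which $G/V$ acts freely.
Let $C_V$ be its top simplicial chain group, and let $Z_V\subseteq C_V$ be the group of cycles.
By the Hurewicz theorem, $Z_V\cong\pi_{d+1}(K_V)$ as $G$-modules.
The chain complex of $K_V$ is the beginning of a free resolution of $\IZ$ over $G/V$.
For $V\subseteq U$, we therefore have
\[
H^{d+2}(G/V,Z_U)\cong\operatorname{coker}\big(\Hom_G(C_V,Z_U)\to\Hom_G(Z_V,Z_U)\big).
\]
Under this identification, inflation is induced by the projections between the joins.

Let $q\colon K_V\to K_U$ be the projection.
The class of $q_*\in\Hom_G(Z_V,Z_U)$ is the inflation of the class of $\id_{Z_U}$.
Since
\[
\varinjlim_V H^{d+2}(G/V,Z_U)=H^{d+2}(G,Z_U)=0,
\]
we can choose $V$ so that $q_*$ extends to some $c\in\Hom_G(C_V,Z_U)$.
Pick one oriented top simplex $\Delta$ from each orbit.
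Alter $q$ on the interior of $\Delta$ by adding the element $-c(\Delta)\in\pi_{d+1}(K_U)$, and extend this alteration equivariantly.
The new $G$-map induces $q_*-c|_{Z_V}=0$ on $\pi_{d+1}$.
As $K_V$ has the homotopy type of a wedge of $(d+1)$-spheres, this map is null-homotopic.
\end{proof}

\begin{theorem}\label{thm:free}\leavevmode
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item Every profinite group of finite cohomological dimension acts freely on a contractible space, which is metrizable if the group is.
\item Let $G$ be a compact abelian group or a compact $p$-adic Lie group.
Then $G$ acts freely on a contractible space if and only if it is torsion-free and totally disconnected.
\end{enumerate}
\end{theorem}
\begin{proof}
(i): Let $X=\prod_UK_U$, where $U$ ranges over all open normal subgroups.
This is a free $G$-space, and it is metrizable if $G$ is.
For each $U$, choose a null-homotopic $G$-map $f_U\colon K_{V(U)}\to K_U$ by Lemma~\ref{lem:profinite}.
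Then $f(x)_U=f_U(x_{V(U)})$ defines a null-homotopic $G$-map $X\to X$, and Theorem~\ref{thm:main} applies.

(ii): A torsion-free compact $p$-adic Lie group has finite cohomological dimension \cite{Lazard, Serre65}, so it is covered by (i).
A torsion-free profinite abelian group is a product of groups of the form $\IZ_p$, because its dual is a divisible torsion group.
It therefore acts freely on a product of contractible spaces.

Conversely, let $G$ act freely on a contractible space $Y$.
Then $G$ is torsion-free by Theorem~\ref{thm:Smith}.
Suppose that it is not totally disconnected, so that we are in the abelian case.
The dual of the identity component is a non-zero rational vector space.
Passing to a closed subgroup, we may thus assume that $G$ is the dual of $\IQ$.
Let $K\subset G$ be the annihilator of $\IZ$.
Then $K$ is profinite and $G/K$ is the circle group.

For each open subgroup $K'\subseteq K$, the finite covering $Y/K'\to Y/K$ is injective on rational cohomology.
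Since $Y=\varprojlim_{K'}Y/K'$, continuity of \v{C}ech cohomology shows that $Y/K$ is rationally acyclic.
By the Gysin sequence, all powers of the rational Euler class of the circle bundle $Y/K\to Y/G$ are non-zero.
This is impossible, because every class of positive degree on a compact space comes from a finite complex and is therefore nilpotent.
\end{proof}

\begin{cor}
There is a compact contractible metric space with an isometry that has no periodic points.
\end{cor}
\begin{proof}
Let $\IZ_p$ act freely on a contractible compactum, choose an invariant metric, and consider the action of $1\in\IZ_p$.
\end{proof}


\section{Periodic maps and compact Lie groups}

In this section we prove Theorem~\ref{thm:C}.
The required self-maps are provided by the following form of the construction of Conner--Floyd \cite{ConnerFloyd}.

\begin{lemma}\label{lem:degree-zero}
Let $G$ be a finite group, and let $X$ be the unit sphere of a non-zero, finite-dimensional, complex unitary representation of $G$.
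Suppose that the cardinalities of the orbits in $X$ have greatest common divisor $1$.
Then there is a null-homotopic $G$-map $X\to X$.
\end{lemma}
\begin{proof}
Scalar multiplication commutes with $G$, so every orbit size that occurs in $X$ occurs for infinitely many orbits.
We can therefore find points $x_1,\dots,x_m$ in distinct orbits and signs $\eps_j=\pm1$ such that
\begin{equation}\label{eq:degree}
1+\sum_{j=1}^m\eps_j\,|Gx_j|=0.
\end{equation}
Choose $0<\delta<\pi/2$ so that the closed geodesic balls of radius $2\delta$ around the points of $\bigcup_jGx_j$ are pairwise disjoint and do not cover $X$.
Outside these balls, let $f$ be the identity.

Fix $x=x_j$.
Let $R$ be either the identity of the tangent space at $x$, or the reflection in the hyperplane orthogonal to the tangent vector $ix$.
The isotropy group $G_x$ fixes $ix$, so it commutes with $R$ in both cases.
For a unit tangent vector $v$ at $x$, define
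\[
f(\exp_x(rv))=
\begin{cases}
\exp_x\big(\pi(1-r/\delta)\,Rv\big), & 0\leq r\leq\delta,\\
\exp_x\big(2(r-\delta)\,v\big), & \delta\leq r\leq2\delta.
\end{cases}
\]
This is a well-defined $G_x$-map on the ball of radius $2\delta$, and it is the identity on the boundary.
It maps the punctured open ball of radius $\delta$ diffeomorphically onto $X\setminus\{x,-x\}$.
The two choices of $R$ give opposite orientations, and we take the one with sign $\eps_j$.
Extending equivariantly to the other balls, we obtain a $G$-map $f\colon X\to X$.

Take a point $y$ outside all the balls that is not antipodal to any of their centres.
Its preimages are $y$ itself and one point in each ball of radius $\delta$.
As $G$ preserves the orientation of $X$, the degree of $f$ is the left side of \eqref{eq:degree}.
So $f$ has degree zero, and it is null-homotopic by Hopf's theorem.
\end{proof}

\begin{theorem}\label{thm:finite}\leavevmode
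\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item If $n$ is not a prime power, then there is a homeomorphism of period $n$ without fixed points on a contractible compactum of dimension at most $9$.
\item Every finite group $G$ acts on a finite-dimensional contractible compactum in such a way that a subgroup has a fixed point if and only if its order is a prime power.
\end{enumerate}
\end{theorem}
\begin{proof}
(i): Write $n=kl$ with coprime $k,l>1$.
Let a generator of $\IZ/n$ act on $S^3\subset\IC^2$ by
\[
(z,w)\mapsto(e^{2\pi i/k}z,\ e^{2\pi i/l}w).
\]
This action is faithful, has no fixed points, and has orbits of sizes $k$ and $l$.
By Lemma~\ref{lem:degree-zero} and Theorem~\ref{thm:main}, the group $\IZ/n$ acts without fixed points on a contractible compactum of dimension at most $2\cdot3+3=9$.
This compactum contains $S^3$ equivariantly, so the generator has period exactly $n$.

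(ii): Let $H\subseteq G$ be a subgroup whose order is not a prime power.
Let $X$ be the unit sphere in the orthogonal complement of the constant functions in $\ell^2(H)$.
It has no $H$-fixed points.
Every Sylow subgroup $P\subset H$ is proper, so the indicator function of $P$ has a non-zero projection to this complement.
The isotropy group of that projection is $P$.
Since the indices of the Sylow subgroups have greatest common divisor $1$, Lemma~\ref{lem:degree-zero} applies.
Theorem~\ref{thm:main} then gives a finite-dimensional contractible $H$-compactum $Y_H$ without fixed points.

Consider the coinduced space
\[
Y_H'=\{\xi\colon G\to Y_H\mid \xi(hg)=h\xi(g)\text{ for all }h\in H,\ g\in G\},
\]
with the action $(g\xi)(g')=\xi(g'g)$.
It is homeomorphic to a finite power of $Y_H$.
Evaluation at $1$ is an $H$-map $Y_H'\to Y_H$, so $H$ fixes no point of $Y_H'$.
The product of the spaces $Y_H'$ over all such $H$ is a finite-dimensional contractible $G$-compactum.
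No subgroup has a fixed point in it unless its order is a prime power.
The subgroups of prime power order do have fixed points, by Theorem~\ref{thm:Smith}.
\end{proof}

\begin{theorem}\label{thm:Lie}
For a compact Lie group $G$, the following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item $G$ acts without fixed points on a finite-dimensional contractible compactum;
\item $G$ acts without fixed points on a contractible compact Hausdorff space;
\item $G$ is not $p$-toral for any prime $p$.
\end{enumerate}
\end{theorem}
\begin{proof}
The implication (i)$\Rightarrow$(ii) is trivial.
Let $G_0$ be the identity component of $G$.

(ii)$\Rightarrow$(iii): Suppose that $G$ is $p$-toral and acts on a contractible space $Y$.
The elements of order dividing $p^k$ in the torus $G_0$ form a finite $p$-group $P_k$.
These groups increase with $k$, and their union is dense in $G_0$.
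Hence $Y^{G_0}$ is the intersection of the decreasing sequence of closed sets $Y^{P_k}$.
By Theorem~\ref{thm:Smith} and continuity of \v{C}ech cohomology, it has the mod $p$ cohomology of a point.
Applying Theorem~\ref{thm:Smith} to the action of $G/G_0$ on $Y^{G_0}$, we find a fixed point for $G$.

(iii)$\Rightarrow$(i): If the order of $G/G_0$ is not a prime power, let $G$ act through $G/G_0$ on the compactum from Theorem~\ref{thm:finite}(ii).
Otherwise $G_0$ is non-abelian.
Oliver \cite{Oliver76} proved that every compact Lie group with non-abelian identity component acts smoothly on a disc without fixed points.
\end{proof}

Together, Theorems~\ref{thm:finite} and \ref{thm:Lie} give Theorem~\ref{thm:C}.

\begin{rem}
If $G$ and $Y$ are as in Theorem~\ref{thm:Lie}(i), then every compactum $F$ is the fixed point set of an action of $G$ on a contractible compactum.
Indeed, let $G$ act trivially on $F$ and take the join $Y*F$.
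By Theorem~\ref{thm:gluing}, it is homotopy equivalent to the cone over $F$.
\end{rem}

The Lefschetz fixed point theorem shows that the compacta in Theorem~\ref{thm:finite}(i) cannot be absolute neighbourhood retracts.
We do not know how close they can come to being so, and we do not expect the bound on their dimension to be optimal.

\begin{question}
What is the least dimension of a contractible compactum that carries a periodic homeomorphism without fixed points?
Is there a locally connected, finite-dimensional example?
\end{question}


\end{document}
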